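# The Lee–Yang circle theorem for Markov processes: voter models and a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all continuous-time Markov chains on $\{-1,1\}^V$ whose trajectories obey the Lee–Yang theorem. They are built from spontaneous flips, copying and signed exchanges, subject to an explicit condition on each pair of sites. Among chains which change one spin at a time, they are exactly the noisy voter models. No reversibility, homogeneity or weak coupling is assumed. This gives a circle theorem for the stationary states of voter models on arbitrary directed graphs. Through the backward random walks of the system, it also gives structural results for reaction–diffusion. For instance, the number of annihilations in a finite system of annihilating random walks, on any graph and at any time, is distributed as a sum of independent Bernoulli variables.

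**Contents.** 1. Introduction. 2. Model definition, notation and main results. 3. Backward representation and generating polynomials. 4. Key steps and proof of Theorem 2.1. 5. Stationary states and systems of random walks. Appendices A–C.

## 1. Introduction

Complex zeros of generating functions are among the few tools for interacting systems that work at every coupling strength and on every graph. The model result is the theorem of Lee and Yang (1952): as a function of the fugacity, the partition function of an Ising ferromagnet vanishes only on the unit circle. It excludes phase transitions in a nonzero field. It also yields correlation inequalities and limit theorems (Newman, 1975; Lebowitz et al., 2016). The theorem has been extended to many equilibrium systems (Asano, 1970; Suzuki and Fisher, 1971; Lieb and Sokal, 1981; Ruelle, 2010).

How much of this theory survives out of equilibrium is a recurring question in statistical physics; see Arndt (2000) and the reviews of Blythe and Evans (2003) and Bena, Droz and Lipowski (2005). The stationary state of an irreversible dynamics usually comes with neither a Hamiltonian nor a formula. The works just cited proceed model by model, and mostly locate the zeros of a normalizing constant. Markov chains have also been used to prove zero-freeness (Liu et al., 2024), but for Gibbs measures and near the real axis.

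The closest rigorous results concern the symmetric exclusion process. Its generator is, up to sign and an additive constant, the Hamiltonian of the Heisenberg ferromagnet, so it falls under the theorem of Asano (1970). Borcea, Brändén and Liggett (2009) proved that it preserves the strong Rayleigh property, another zero-freeness condition. Liggett and Vandenberg-Rodes (2011) studied the corresponding question for birth–death chains and independent particles. Borcea and Brändén (2009) characterized the linear maps that preserve zero-freeness in terms of an associated polynomial, and Purbhoo (2018) studied infinitesimal preservers for homogeneous polynomials. For a Markov chain the associated polynomial is essentially the joint generating function of two times, so the criterion does not tell which rates are admissible. For the voter model on a general graph we know of no result on zeros.

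In this paper we consider an arbitrary Markov chain $(X_t)_{t\ge0}$ on $\{-1,1\}^V$. A finite family $(\sigma_j)_{j\in I}$ of random signs is called *Lee–Yang* if

$$P(z):=\mathbb E\prod_{j:\,\sigma_j=-1}z_j\neq0\qquad\text{whenever }|z_j|<1\text{ for all }j.\tag{1.1}$$

An infinite family is Lee–Yang if all its finite subfamilies are. If the law is invariant under the global flip, (1.1) puts all the zeros of $P(z,\dots,z)$ on the unit circle.

**Problem formulation.** For which transition rates is the space-time field $(X_t(x))_{x\in V,\,t\ge0}$ Lee–Yang whenever $X_0$ is? In particular, does the circle theorem hold for the stationary states of the voter model?

We answer both questions. Our setting differs from that of the classical theorems in two ways. First, the generators we find are in general not self-adjoint, unlike the Hamiltonians of Asano and of Suzuki and Fisher. Second, our condition is necessary as well as sufficient, among all Markov chains, with no prior restriction on the range of the rates or on the number of spins that jump together.

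The result has consequences for annihilating and coalescing random walks. On the line, these systems have a Pfaffian structure (Tribe and Zaboronski, 2011). In higher dimension, the usual tools are negative correlation inequalities (Arratia, 1981; van den Berg and Kesten, 2000). We obtain zero-free half-planes which hold for every underlying walk with bounded rates. For annihilating walks, the number of particles in a region is then asymptotically normal as soon as its variance diverges.

The next section contains the precise statements, the heuristics behind them and the plan of the paper.

## 2. Model definition, notation and main results

**Model definition.** Let $V$ be finite or countable. We are given numbers $r_x,b_x\ge0$ and, for $x\ne y$, numbers $q_{xy}\in\mathbb R$, $w_{xy}=w_{yx}\ge0$ and $a_{xy}=a_{yx}\ge0$. The *copying system* with these rates makes the following moves:

- $\sigma_x$ is flipped at rate $r_x$, and is set to $+1$ at rate $b_x$;
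- $\sigma_x$ is replaced by $\operatorname{sgn}(q_{xy})\,\sigma_y$ at rate $|q_{xy}|$;
- for each unordered pair, $(\sigma_x,\sigma_y)$ is replaced by $(\sigma_y,\sigma_x)$ at rate $w_{xy}$, and by $(-\sigma_y,-\sigma_x)$ at rate $a_{xy}$.

We always assume that

$$\sup_x\Big(r_x+b_x+\sum_y\big(|q_{xy}|+w_{xy}+a_{xy}\big)\Big)<\infty.\tag{2.1}$$

The system is called *ferromagnetic* if, for all $x\neq y$,

$$\begin{pmatrix}q_{xy}+w_{xy}-a_{xy}&-(w_{xy}+a_{xy})\\-(w_{xy}+a_{xy})&q_{yx}+w_{xy}-a_{xy}\end{pmatrix}\ \text{ is positive semidefinite.}\tag{2.2}$$

When $w=a=0$, condition (2.2) reads $q_{xy}\ge0$. This is the noisy voter model on a weighted directed graph, with noise that is unbiased or favours $+1$. If moreover $r=b=0$, it is the voter model.

**Notation.** Let $\mathbb H=\{s\in\mathbb C:\operatorname{Im}s>0\}$. A polynomial is *stable* if it does not vanish when all its variables lie in $\mathbb H$. It is *multi-affine* if it has degree at most one in each variable. To a finite family of signs we attach

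$$G(u)=\mathbb E\prod_j(1+u_j\sigma_j),\qquad F(s)=G(-is).$$

If $u_j=(1-z_j)/(1+z_j)$, then $G(u)=P(z)\prod_j 2/(1+z_j)$. Hence (1.1) holds if and only if $G$ has no zero with all $\operatorname{Re}u_j>0$, that is, if and only if $F$ is stable. These definitions extend linearly to complex measures $\mu$, for which we write $P_\mu$ and $F_\mu$.

We use Hurwitz's theorem in the following form. A locally uniform limit of polynomials without zeros in a connected open set either has no zero there or is identically zero. Thus, fixing some variables of a stable polynomial at real values leaves it stable or zero. In particular, the Lee–Yang property passes to subfamilies and to limits in law.

**Main results.**

**Theorem 2.1.** *Let $V$ be finite and consider any time-homogeneous continuous-time Markov chain on $\{-1,1\}^V$. The following are equivalent.*

1. *Whenever $X_0$ is Lee–Yang, so is the whole field $(X_t(x))_{x\in V,\,t\ge0}$.*
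2. *When $X_0$ is uniformly distributed, the family $(X_0,X_t)$ is Lee–Yang along some sequence $t\downarrow0$.*
3. *The chain is a ferromagnetic copying system.*

The proof is given at the end of Section 4. The class is larger than the mixtures of voter and exclusion dynamics. For example, (2.2) allows the anti-voter bond $q_{xy}=-1$ when $q_{yx}=w_{xy}=2$ and $a_{xy}=0$.

The theorem classifies processes rather than stationary laws. Glauber dynamics for an Ising ferromagnet has a Lee–Yang stationary law, but in general it does not satisfy item 2.

Here is the counterpart for probabilistic cellular automata.

**Theorem 2.2.** *Let $V$ be finite. Consider the discrete-time chain in which, given $X_t$, the spins $X_{t+1}(x)$ are independent with means $f_x(X_t)$. If*

$$f_x(\sigma)=b_x+\sum_{y\in V}p_{xy}\sigma_y\quad\text{with }b_x\ge0,\ p_{xy}\ge0,\qquad x\in V,\tag{2.3}$$

*then the whole field is Lee–Yang whenever $X_0$ is. Conversely, if $(X_0,X_1)$ is Lee–Yang for uniform $X_0$, then (2.3) holds.*

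We now return to continuous time and allow $V$ to be infinite.

**Corollary 2.3.** *For a ferromagnetic copying system with a Lee–Yang initial law, the whole field is Lee–Yang, and so is every weak limit point of $X_t$ as $t\to\infty$.*

Independent spins with $\mathbb P(\sigma_x=1)\ge1/2$ are Lee–Yang. The corollary therefore covers the equilibria of density at least $1/2$ of the voter model on $\mathbb Z^d$ (Holley and Liggett, 1975). It also covers the invariant measure of the noisy voter model (Granovsky and Madras, 1995). At density $1/2$, respectively for unbiased noise, the number of minus spins in any finite set has a generating function with all its zeros on the unit circle.

The arguments of Newman (1975) now give Gaussian bounds with the exact variance.

**Corollary 2.4.** *In Corollary 2.3, suppose that $b=0$ and that the initial law is flip invariant. Let $Y=\sum_j\lambda_jX_{t_j}(x_j)$ be a finite sum with $\lambda_j>0$. Let $v$ be its variance and $\kappa_4$ its fourth cumulant. Then $\kappa_4\le0$ and*

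$$\exp\big(vh^2/2+\kappa_4h^4/24\big)\le\mathbb Ee^{hY}\le\exp\big(vh^2/2\big),\qquad h\in\mathbb R.$$

Our last result concerns particles. Take rates $q_{xy}\ge0$ with $\sup_x\sum_yq_{xy}<\infty$. Let $(W^x)_{x\in V}$ be coalescing random walks with these jump rates, with $W^x_0=x$. Fix $t>0$ and $A,B\subset V$, and set

$$n_y=\#\{x\in A:W^x_t=y\},\qquad N^{\rm ann}=\#\{y\in B:n_y\text{ is odd}\},\qquad N^{\rm coal}=\#\{y\in B:n_y\ge1\}.$$

These count the particles in $B$ at time $t$ for the annihilating and the coalescing system started from $A$.

**Theorem 2.5.** *Suppose that $A$ is finite, or that $B$ is finite and $\sum_{y\in B}n_y<\infty$ almost surely.*

1. *$\mathbb Ez^{N^{\rm ann}}\ne0$ for $\operatorname{Re}z>0$. Consequently $N^{\rm ann}$ is distributed as a sum of independent $\{0,1,2\}$-valued variables. If its variance $v$ is positive, its standardization is within $2/\sqrt v$ of the standard normal law in Kolmogorov distance.*
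2. *If $A$ is finite and $B=V$, the number $(|A|-N^{\rm ann})/2$ of annihilations is distributed as a sum of independent Bernoulli variables.*
3. *$\mathbb Ez^{N^{\rm coal}}\ne0$ for $\operatorname{Re}z>1/2$, and the cumulants of $N^{\rm coal}$ satisfy $|\kappa_k|\le5^k\,k!\;\mathbb EN^{\rm coal}$ for all $k\ge1$.*

### 2.1. Heuristics for the copying moves

A mixture of Lee–Yang laws need not be Lee–Yang, so a random move should normally destroy the property. Copying is an exception because of a hidden convexity. In complex fields with positive real part, the magnetization of each spin of a Lee–Yang family has nonnegative real part. A spin which copies a randomly chosen neighbour inherits an average of such magnetizations, and this average stays in the same half-plane. Appendix C makes this precise.

### 2.2. Heuristics for the converse

Start from a polynomial with a zero of order $k$ on the boundary of $\mathbb H^V$. A $k$-body term in the generator splits this zero into $k$ zeros placed like $k$-th roots. For $k\ge3$, one of them enters $\mathbb H^V$. For $k=2$, both must move along the boundary, which is a sign condition and leads to (2.2). Proposition 4.1 makes this precise.

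**Organization of the rest of the paper.** Section 3 constructs the process from backward random walks and rewrites a generator as a differential operator. Section 4 deduces Theorem 2.1 from Propositions 4.1 and 4.2, which are proved in Appendices A and B. Section 5 proves the two corollaries and Theorem 2.5. Theorem 2.2 is proved in Appendix C.

## 3. Backward representation and generating polynomials

### 3.1. Signed backward random walks

We use the classical graphical construction (Griffeath, 1979). Attach to each move an independent Poisson process of marks with the corresponding rate.

After any move, the spin at a given site is either $+1$ or a signed copy of a single earlier spin. To find $X_t(x)$, we therefore run a walk backward in time from $(x,t)$. At each mark acting on its current site, the walk goes to the site being copied and records the sign. It stops at a reset to $+1$ or at time $0$. By (2.1) it meets finitely many marks almost surely. Then $X_t(x)$ is the product of the recorded signs and of the spin found at the end.

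For finite $\Lambda\subset V$, let $X^\Lambda$ be obtained by deleting all marks which involve a site outside $\Lambda$. It is a copying system on $\Lambda$, and it is ferromagnetic if $X$ is. Once $\Lambda$ contains the walk from $(x,t)$, the deletion does not affect this walk. Hence, for each $(x,t)$, almost surely

$$X^\Lambda_t(x)=X_t(x)\quad\text{for all large }\Lambda.\tag{3.1}$$

For the voter model, the backward walks are coalescing walks with rates $q_{xy}$, independent of $X_0$, and

$$X_t(x)=X_0(W^x_t).\tag{3.2}$$

### 3.2. The generator as a differential operator

Let $V$ be finite. Let $R_A$ be the operator which flips the spins in $A$, and let $\sigma_B=\prod_{x\in B}\sigma_x$. Any Markov generator can be written as

$$Q=\sum_{A\ne\emptyset}c_A(\sigma)(R_A-1)=\sum_{A,B\subset V}\hat c_{A,B}\,\sigma_BR_A,$$

with rates $c_A\ge0$ and real coefficients $\hat c_{A,B}$. For $A\neq\emptyset$ we have $c_A=\sum_B\hat c_{A,B}\sigma_B$.

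The map $\mu\mapsto F_\mu$ is a linear bijection from complex measures onto multi-affine polynomials. Define $L$ by $LF_\mu=F_{\mu Q}$, so that the chain acts on polynomials by $e^{tL}$. In one variable, put

$$J=1-2s\partial,\qquad K=(1+s^2)\partial-s,\qquad M=(1-s^2)\partial+s.$$

These operators preserve affine functions. For $g=1-is\sigma$, one checks that $Rg=Jg$, $\sigma g=iKg$ and $\sigma Rg=iMg$. Since $F_\mu$ is the integral of a product of such functions,

$$L=\sum_{A,B}\hat c_{A,B}\,i^{|B|}\prod_{x\in A\setminus B}J_x\prod_{x\in B\setminus A}K_x\prod_{x\in A\cap B}M_x.\tag{3.3}$$

Expanding gives $L=\sum_{S\subset V}\ell_S(s)\prod_{x\in S}\partial_x$, with polynomial coefficients

$$\ell_S(p)=\Big(L\prod_{x\in S}(s_x-p_x)\Big)\Big|_{s=p}.\tag{3.4}$$

We call an operator *real* if it preserves polynomials with real coefficients.

**Lemma 3.1.** *Suppose that $\ell_S=0$ for $|S|\ge3$, and that $\ell_S$ is real on $\mathbb R^V$ for $|S|=2$. Then there are real $k_x,b_x,q_{xy}$ and nonnegative $w_{xy},a_{xy}$ such that*

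$$Q=\sum_x\Big(k_x-\tfrac12b_x\sigma_x-\tfrac12\sum_{y\ne x}q_{xy}\sigma_x\sigma_y\Big)(R_x-1)+\sum_{\{x,y\}}\tfrac12\big(a_{xy}+w_{xy}+(a_{xy}-w_{xy})\sigma_x\sigma_y\big)(R_xR_y-1).\tag{3.5}$$

*Proof.* The term $(A,B)$ of (3.3) differentiates only the variables in $A\cup B$. The leading coefficients $-2s$, $1+s^2$ and $1-s^2$ of $J$, $K$ and $M$ are linearly independent. Hence so are their products over a fixed set of sites.

Let $S$ be maximal among the sets $A\cup B$ with $\hat c_{A,B}\ne0$. Then $\ell_S$ is a nontrivial combination of these products, so $\ell_S\ne0$ and $|S|\le2$. Thus $\hat c_{A,B}=0$ whenever $|A\cup B|\ge3$.

For $|S|=2$, the imaginary part of $\ell_S$ on $\mathbb R^V$ comes from the terms with $A\cup B=S$ and $|B|=1$. By linear independence, their coefficients vanish.

It follows that $c_A=0$ for $|A|\ge3$, that $c_{\{x,y\}}$ is a combination of $1$ and $\sigma_x\sigma_y$, and that $c_{\{x\}}$ is a combination of $1$, $\sigma_x$ and the products $\sigma_x\sigma_y$. This is (3.5). The numbers $a_{xy}$ and $w_{xy}$ are the two values of $c_{\{x,y\}}$, so they are nonnegative. ∎

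The generator of a copying system is (3.5) with

$$k_x=r_x+\tfrac12b_x+\tfrac12\sum_y|q_{xy}|.\tag{3.6}$$

**Lemma 3.2.** *If $Q$ has the form (3.5), then $L=\sum_xL_x+\sum_{\{x,y\}}L_{xy}$, where*

$$L_x=-2k_xs_x\partial_x+ib_x(s_x^2\partial_x-s_x)$$

*and $L_{xy}$ is a real operator acting only on $s_x,s_y$. Moreover, $\ell_{\{x,y\}}\le0$ at all real points if and only if (2.2) holds for the pair $\{x,y\}$.*

*Proof.* Let $L_x$ correspond to $(k_x-\frac12b_x\sigma_x)(R_x-1)$. Then $L_x=k_x(J_x-1)-\frac i2b_x(M_x-K_x)$, which is the stated formula.

Write $a=a_{xy}$ and $w=w_{xy}$. The remaining terms attached to the pair give the real operator

$$L_{xy}=\tfrac12q_{xy}(M_x-K_x)K_y+\tfrac12q_{yx}(M_y-K_y)K_x+\tfrac12(a+w)(J_xJ_y-1)-\tfrac12(a-w)(M_xM_y-K_xK_y).$$

Reading off the coefficient of $\partial_x\partial_y$, we find

$$-\ell_{\{x,y\}}=(q_{xy}+q_{yx})s_x^2s_y^2+(q_{xy}+w-a)s_x^2+(q_{yx}+w-a)s_y^2-2(w+a)s_xs_y.$$

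If this is nonnegative near the origin, its quadratic part is nonnegative, which is (2.2). Conversely, testing (2.2) on the vector $(1,1)$ gives $q_{xy}+q_{yx}\ge4a\ge0$. The quartic term is then nonnegative as well. ∎

## 4. Key steps and proof of Theorem 2.1

The first step extracts algebraic information from the behaviour at small times.

**Proposition 4.1.** *Assume item 2 of Theorem 2.1. Then, for all $p\in\mathbb R^V$,*

$$\operatorname{Im}\ell_S(p)\ge0\ \text{ if }|S|=1,\qquad\ell_S(p)\in(-\infty,0]\ \text{ if }|S|=2,\qquad\ell_S(p)=0\ \text{ if }|S|\ge3.$$

The proof is given in Appendix A. The second step shows that the sign condition is sufficient for one pair of sites.

**Proposition 4.2.** *Let $L$ be a real linear operator on multi-affine polynomials in $s_1,s_2$. Suppose that $\ell_{\{1,2\}}$, defined by (3.4), is nonpositive on $\mathbb R^2$. Then $e^{tL}F$ is stable for every $t\ge0$ and every stable multi-affine $F$ with complex coefficients.*

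The proof is given in Appendix B. For the exchange move, this is the partial symmetrization theorem of Borcea, Brändén and Liggett (2009). For $L=-\partial_1\partial_2$, it goes back to Lieb and Sokal (1981).

*Proof of Theorem 2.1.* Item 1 implies item 2, because the uniform law is Lee–Yang.

*Item 2 implies item 3.* By Proposition 4.1 and Lemma 3.1, the generator has the form (3.5). Lemma 3.2 then gives (2.2). Since the operators $L_{xy}$ are real, $\operatorname{Im}\ell_{\{x\}}(p)=b_xp_x^2$, so $b_x\ge0$. The minimum of $c_{\{x\}}$ over all configurations is therefore

$$r_x:=k_x-\tfrac12b_x-\tfrac12\sum_y|q_{xy}|.$$

It is nonnegative because $c_{\{x\}}$ is a rate. By (3.6), the chain is a ferromagnetic copying system.

*Item 3 implies item 1.* We first show that $e^{tL}$ preserves stability. Split

$$L_x=-(2k_x-b_x)s_x\partial_x+b_xL_x^+,\qquad L^+=-s\partial+i(s^2\partial-s).$$

The first term generates dilations of $s_x$ by positive factors, which preserve $\mathbb H$. For the second, $L^+(\alpha+\beta s)=-(\beta+i\alpha)s$. Solving this linear equation gives, with $\theta=e^{-t}$,

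$$(e^{tL^+}F)(s)=\big(1-i(1-\theta)s\big)\,F\Big(\frac{\theta s}{1-i(1-\theta)s}\Big).$$

In the variable $u=-is$, the prefactor is $1+(1-\theta)u$ and the new argument is $\theta/(u^{-1}+1-\theta)$. Both have positive real part when $u$ does. So $e^{tL^+}$ preserves stability.

Each $e^{tL_{xy}}$ also preserves stability. To see this, fix the other variables in $\mathbb H$ and apply Lemma 3.2 and Proposition 4.2. As in Asano (1970), we combine the pieces by the Lie product formula. By Hurwitz's theorem, $e^{tL}F$ is stable or zero when $F$ is stable. It is not zero, since $e^{tL}$ is invertible.

Now fix times $0\le t_1<\dots<t_m$ and points $z^1,\dots,z^m$ of the open unit polydisc of $\mathbb C^V$. Start from the law of $X_0$, let it evolve, and at each time $t_j$ multiply the current complex measure by $\prod_{x:\sigma_x=-1}z^j_x$.

We have just shown that the evolution keeps $P_\mu$ free of zeros in the open polydisc. The multiplication replaces $P_\mu(\zeta)$ by $P_\mu\big((z^j_x\zeta_x)_x\big)$, which has no zero in the closed polydisc. After the last multiplication, the value at $\zeta=(1,\dots,1)$ is thus nonzero. This value is

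$$\mathbb E\prod_{j=1}^m\ \prod_{x:\,X_{t_j}(x)=-1}z^j_x.$$

Hence $(X_{t_1},\dots,X_{t_m})$ is Lee–Yang. ∎

## 5. Stationary states and systems of random walks

### 5.1. Proof of Corollaries 2.3 and 2.4

By Theorem 2.1, each field $X^\Lambda$ is Lee–Yang. By (3.1), every finite subfamily of $X$ is an almost sure limit of subfamilies of these fields. The property is closed under limits in law, which proves both assertions of Corollary 2.3.

For Corollary 2.4 we follow Newman (1975). We may assume that the points $(x_j,t_j)$ are distinct. Taking $z_j=e^{-2h\lambda_j}$ in (1.1) shows that $\mathbb Ee^{hY}\ne0$ for $\operatorname{Re}h>0$. This function of $h$ is even, so all its zeros are imaginary. Since $Y$ is bounded, it is an entire function of $h^2$ of order at most $1/2$. Hadamard's theorem gives

$$\mathbb Ee^{hY}=\prod_j(1+\gamma_jh^2),\qquad\gamma_j>0.$$

Thus $v=2\sum_j\gamma_j$ and $\kappa_4=-12\sum_j\gamma_j^2$. The two bounds follow from $x-x^2/2\le\log(1+x)\le x$ for $x\ge0$. ∎

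### 5.2. Proof of Theorem 2.5

*Step 1: location of the zeros.* Suppose first that $V$ is finite, and run the voter model from the uniform law. By Theorem 2.1, whenever $\operatorname{Re}u>0$ and $\operatorname{Re}m_y>0$ for all $y$,

$$H(m,u):=\mathbb E\Big[\prod_{y\in V}(1+m_yX_0(y))\prod_{x\in A}(1+uX_t(x))\Big]\ne0.$$

Using (3.2) and averaging over $X_0$, we obtain

$$\lim_{u\to+\infty}u^{-|A|}H(m,u)=\mathbb E\prod_{y:\,n_y\text{ odd}}m_y,\qquad2^{-|A|}H(m,1)=\mathbb E\prod_{y:\,n_y\ge1}\frac{1+m_y}2.$$

Set $m_y=1$ outside $B$. On $B$, set $m_y=z$ in the first formula and $m_y=2z-1$ in the second. The right-hand sides become the two generating functions, which equal $1$ at $z=1$. Hurwitz's theorem gives both zero-free half-planes.

For countable $V$ and finite $A,B$, approximate $V$ by finite sets as in Section 3.1. Then let $A$ or $B$ increase to the given set. At each stage the counts converge almost surely and are bounded by $\min(|A|,|B|)$, so Hurwitz's theorem applies again.

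*Step 2: annihilating walks.* We use the factorization argument of Lebowitz et al. (2016). A monic real polynomial with all its zeros in $\{\operatorname{Re}z\le0\}$ is a product of linear and quadratic factors with nonnegative coefficients. Once normalized at $z=1$, each factor is the generating function of a $\{0,1,2\}$-valued variable. The third absolute central moment of such a variable is at most twice its variance. The Berry–Esseen inequality for independent summands, whose constant is less than $1$, proves item 1.

If $B=V$, then $N^{\rm ann}$ has the parity of $|A|$. The zeros are then symmetric under $z\mapsto-z$, hence imaginary. The generating function is a constant multiple of $z^k\prod_j(z^2+c_j)$, with $c_j>0$ and $k\equiv|A|\pmod2$. This proves item 2.

*Step 3: coalescing walks.* Write $N=N^{\rm coal}$. Let $\zeta_j$ be the zeros of its generating function, and put $\omega_j=1/(1-\zeta_j)$. Then

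$$\mathbb Ee^{hN}=\prod_j\big(1+\omega_j(e^h-1)\big),\qquad\sum_j\omega_j=\mathbb EN.$$

Since $\operatorname{Re}(1/\omega_j)\ge1/2$, we have $|\omega_j|\le2$ and $|\omega_j|^2\le2\operatorname{Re}\omega_j$. For $|h|\le1/5$ we have $|e^h-1|<1/4$. Using $|\log(1+\xi)-\xi|\le|\xi|^2$ for $|\xi|\le1/2$, we get

$$|\log\mathbb Ee^{hN}|\le\tfrac14\mathbb EN+\tfrac1{16}\sum_j|\omega_j|^2\le\mathbb EN.$$

Cauchy's estimate on the circle $|h|=1/5$ proves item 3. ∎

## Appendix A: Proof of Proposition 4.1

The complex measure $2^{-|V|}\prod_x(1-is'_x\sigma_x)$ has polynomial $F(s)=\prod_x(1-s'_xs_x)$. So, for uniform $X_0$, the polynomial of the family $(X_0,X_t)$ is

$$e^{tL}\prod_x(1-s'_xs_x),$$

where $L$ acts on the variables $s$. By assumption, it is stable in $(s',s)$ along a sequence $t\downarrow0$.

Fix $S$ with $|S|=k\ge1$, and $p\in\mathbb R^V$ with nonzero coordinates. Let $\Pi(s)=\prod_{x\in S}(s_x-p_x)$. Setting $s'_x=1/p_x$ on $S$ and $s'_x=0$ elsewhere shows that $e^{tL}\Pi$ is stable or zero. It is not zero, since $e^{tL}$ is invertible.

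We have $e^{tL}\Pi=\Pi+tL\Pi+O(t^2)$. With $\mathbf 1=(1,\dots,1)$, formula (3.4) therefore gives

$$t^{-1}(e^{tL}\Pi)\big(p+t^{1/k}\zeta\mathbf 1\big)\longrightarrow\zeta^k+\ell_S(p),$$

locally uniformly in $\zeta\in\mathbb C$. By Hurwitz's theorem, the limit has no zero in $\mathbb H$.

For $k=1$, this says that $\operatorname{Im}\ell_S(p)\ge0$. For $k=2$, the two zeros are opposite, so both are real and $\ell_S(p)\le0$. For $k\ge3$, every nonzero complex number has a $k$-th root in $\mathbb H$, so $\ell_S(p)=0$. By continuity, these conclusions extend to all real $p$. ∎

## Appendix B: Proof of Proposition 4.2

We describe an open dense set of stable polynomials, and show that a slightly perturbed flow cannot leave it. Identify $F=A+Bs_1+Cs_2+Ds_1s_2$ with the bilinear form

$$F(v,v')=Av_0v_0'+Bv_1v_0'+Cv_0v_1'+Dv_1v_1'.$$

Let $e_0,e_1$ be the standard basis. Define two quadratic forms on $\mathbb R^2$ by

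$$\varphi(v')=\operatorname{Im}\big(F(e_0,v')\overline{F(e_1,v')}\big),\qquad\psi(v)=\operatorname{Im}\big(F(v,e_0)\overline{F(v,e_1)}\big).$$

The inequality $\varphi(v')>0$ says that $s\mapsto F((1,s),v')$ has degree one and that its zero lies in the open lower half-plane. The same holds for $\psi$, with the arguments exchanged. Call $F$ *strict* if both forms are positive definite.

*Step 1: strict polynomials are stable.* Let $F$ be strict and let $\operatorname{Im}s_2\ge0$. Since $\psi$ is positive definite, $F(v,(1,s_2))\ne0$ for every real $v\ne0$. Hence $s_1\mapsto F(s_1,s_2)$ has degree one and a non-real zero. This zero depends continuously on $s_2$. For real $s_2$ it lies in the lower half-plane, because $\varphi$ is positive definite. By connectedness, it lies there whenever $\operatorname{Im}s_2\ge0$.

*Step 2: stable polynomials are limits of strict ones.* For $\delta>0$, let $T_\delta v=(v_0-i\delta v_1,\ v_1+i\delta v_0)$. If $v\ne0$ and $\operatorname{Im}(v_1\bar v_0)\ge0$, then

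$$\operatorname{Im}\big((T_\delta v)_1\overline{(T_\delta v)_0}\big)=(1+\delta^2)\operatorname{Im}(v_1\bar v_0)+\delta|v|^2>0.$$

So, for stable $F$, the form $F(T_\delta v,T_\delta v')$ does not vanish on pairs of such vectors. By the interpretation of $\varphi$ and $\psi$ above, it is strict. It tends to $F$ as $\delta\to0$.

*Step 3: invariance under rotations.* Real rotations of the two arguments preserve strictness. Indeed, for a complex linear form $\alpha$, the number $\operatorname{Im}\big(\alpha(e_0)\overline{\alpha(e_1)}\big)$ does not change when the basis is rotated.

Conjugating $L$ by such rotations gives a real operator which satisfies the same sign condition. To see this, note that by homogeneity and continuity the condition is equivalent to

$$\big(L[\det(v,\cdot)\det(v',\cdot)]\big)(v,v')\le0\qquad\text{for all }v,v'\in\mathbb R^2,$$

and that rotations preserve determinants.

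Finally, $K1=-s$ and $Ks=1$. Thus $K$ rotates its argument by a right angle, and commutes with rotations.

*Step 4: the perturbed flow preserves strictness.* Fix $\varepsilon>0$ and put $L_\varepsilon=L+i\varepsilon(K_1+K_2)$. Let $F_t=e^{tL_\varepsilon}F_0$ with $F_0$ strict. Suppose that there is a first time $\tau>0$ at which $F_\tau$ is not strict. Since $F_\tau\neq0$, it is stable by Step 1 and Hurwitz's theorem.

At time $\tau$, both $\varphi$ and $\psi$ are nonnegative and one of them has a null vector, say $\varphi(v')=0$. Then $F_\tau(e_0,v')$ and $F_\tau(e_1,v')$ are linearly dependent over $\mathbb R$, so $F_\tau(v,v')=0$ for some real $v\ne0$. By Step 3 we may assume that $v=v'=e_0$, that is, $A=0$ at time $\tau$. At that time, for real $s$,

$$\varphi(1,s)=s\operatorname{Im}(C\bar B)+s^2\operatorname{Im}(C\bar D),\qquad\psi(1,s)=s\operatorname{Im}(B\bar C)+s^2\operatorname{Im}(B\bar D).$$

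Both are nonnegative, so

$$C\bar B\in\mathbb R,\qquad\operatorname{Im}(D\bar B)\le0,\qquad\operatorname{Im}(D\bar C)\le0.\tag{B.1}$$

Suppose first that $B\ne0$. The polynomial $Bs_1+Cs_2=\lim_{\delta\downarrow0}\delta^{-1}F_\tau(\delta s_1,\delta s_2)$ is stable. Since $C/B$ is real, this forces $C\bar B\ge0$. Evaluating $\dot F=L_\varepsilon F$ at the origin gives

$$\dot A=\ell_1B+\ell_2C+\ell_{12}D+i\varepsilon(B+C),$$

where $\ell_1,\ell_2$ are real and $\ell_{12}=\ell_{\{1,2\}}(0,0)\le0$. By (B.1), at time $\tau$,

$$\frac d{dt}\operatorname{Im}(A\bar B)=\ell_{12}\operatorname{Im}(D\bar B)+\varepsilon\big(|B|^2+C\bar B\big)>0.$$

This is impossible, because $\operatorname{Im}(A\bar B)=\varphi(e_0)$ is positive before $\tau$ and vanishes at $\tau$. The case $C\ne0$ is symmetric.

Suppose finally that $B=C=0$, so that $F_\tau=Ds_1s_2$ with $D\ne0$. Since $L$ is real and $(K_1+K_2)(s_1s_2)=s_1+s_2$, we have $\dot B=(c+i\varepsilon)D$ for some real $c$. Hence, at time $\tau$,

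$$\frac d{dt}\operatorname{Im}(B\bar D)=\varepsilon|D|^2>0.$$

This is also impossible, because $\operatorname{Im}(B\bar D)=\psi(e_1)$ is positive before $\tau$ and vanishes at $\tau$.

*Step 5: conclusion.* Let $F$ be stable. By Steps 2 and 4, $e^{tL}F$ is a limit of strict polynomials. It is nonzero, so it is stable by Step 1 and Hurwitz's theorem. ∎

## Appendix C: Proof of Theorem 2.2

The proof rests on the following lemma. The sign of the complex magnetization, established in its first part, is classical; see Lieb and Sokal (1981).

**Lemma C.1.** *Let $(\sigma_j)_{j\in I}$ be a finite Lee–Yang family. Let $\sigma_*$ be a sign whose conditional mean given this family is $b+\sum_jp_j\sigma_j$, with $b\ge0$ and $p_j\ge0$. Then the family remains Lee–Yang when $\sigma_*$ is added.*

*Proof.* Fix $u$ with all $\operatorname{Re}u_j>0$, and put

$$m_j=G(u)^{-1}\,\mathbb E\Big[\sigma_j\prod_k(1+u_k\sigma_k)\Big].$$

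For $\operatorname{Re}v>0$, we have $1+u_jv\ne0$ and

$$(1+u_j\sigma_j)(1+v\sigma_j)=(1+u_jv)(1+\tilde u_j\sigma_j),\qquad\tilde u_j=\frac{u_j+v}{1+u_jv}.$$

In the variable $z$, this operation is the product of two points of the unit disc, so $\operatorname{Re}\tilde u_j>0$. Hence $G(u)(1+vm_j)\ne0$ whenever $\operatorname{Re}v>0$. This means that $\operatorname{Re}m_j\ge0$.

The polynomial of the enlarged family is

$$G(u)\Big(1+u_*\Big(b+\sum_jp_jm_j\Big)\Big).$$

The inner bracket has nonnegative real part, whereas $-1/u_*$ has negative real part when $\operatorname{Re}u_*>0$. So this polynomial does not vanish. ∎

*Proof of Theorem 2.2.* Assume (2.3), and add the spins one at a time in chronological order. Given those already added, $X_{t+1}(x)$ has conditional mean $f_x(X_t)$. Lemma C.1 proves the first assertion.

Conversely, let $X_0$ be uniform and identify $f_x$ with its multi-affine extension. The subfamily $(X_0,X_1(x))$ has polynomial $G(m,u)=1+uf_x(m)$. If it is Lee–Yang, then $\operatorname{Re}f_x(m)\ge0$ whenever all $\operatorname{Re}m_y>0$.

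Fix $y$ and write $f_x=\alpha+\beta m_y$, where $\alpha$ and $\beta$ are polynomials in the other variables. Letting $m_y$ range over the right half-plane shows that $\beta$ takes values in $[0,\infty)$. A polynomial which is real on a complex open set is constant. Hence $f_x$ is affine, with coefficients $p_{xy}\ge0$. Letting $m\to0$ gives $b_x\ge0$. ∎
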